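\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Uniform Estimates for Lacunary Multilinear Operators]
{Uniform Estimates for Lacunary Multilinear Operators along Polynomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n$ and throughout the open Banach range of exponents, we bound
$n$-linear operators along arbitrary polynomial curves whose kernels are
lacunary sums or complex Riesz products. The bounds depend neither on the
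number of frequency scales nor on the coefficients of the curve. They hold
for the simplex configuration in every dimension and for actions of nilpotent
groups.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem of multilinear harmonic analysis is to estimate
\begin{equation}\label{curve}
(f_1,\dots,f_n)\longmapsto\int_\R\prod_{i=1}^nf_i(x-P_i(t))\,K(t)\,dt
\end{equation}
when the $P_i$ are polynomials and $K$ is a sum of $N$ pieces at different
frequency scales. H\"older's inequality bounds each piece. One wants a bound
for the sum that is independent of $N$, and preferably of the coefficients of
the $P_i$. A stronger question concerns functions on $\R^n$ and the operator
\begin{equation}\label{simplex}
(f_1,\dots,f_n)\longmapsto\int_\R\prod_{i=1}^nf_i(x-P_i(t)e_i)\,K(t)\,dt ,
\end{equation}
where $e_1,\dots,e_n$ is the standard basis. For $P_i(t)=t$ and $K(t)=1/t$
this is the simplex Hilbert transform.

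For $K(t)=1/t$, the bilinear case of (\ref{curve}) with linear $P_i$ is due to
Lacey and Thiele \cite{LT}, and uniform bounds were proved by Grafakos and Li
\cite{GL}. Li \cite{Li1} obtained uniform paraproduct estimates with a view to
polynomial curves, and pointed to the connections with the trilinear Hilbert
transform and with polynomial ergodic averages. Curves were then treated in
\cite{Li2,LX,GLZ,BBL}, among other works, where curvature supplies decay.
Very recently the triangular Hilbert transform \cite{O1,LLWW} and the
trilinear Hilbert transform with slopes $1,2,3$ \cite{O2} were shown to be
bounded. For general $n$, without curvature, the known estimates grow with
$N$. Tao \cite{Tao} obtained $o(N)$ for linear $P_i$, and Durcik, Kova\v c and
Thiele \cite{DKT} obtained $N^{1-\varepsilon}$ for the simplex, with
$\varepsilon$ exponentially small in $n$.

These questions can be phrased in terms of the correlation function
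$$
c(t)=\int f_0(x)\prod_{i=1}^nf_i(x-P_i(t)e_i)\,dx .
$$
If $n=1$, $P_1(t)=t$ and $f_0,f_1\in L^2$, then $c$ is the Fourier transform
of a finite measure. This fails for $n\ge2$, since $c$ can be a quadratic
phase. We show that part of it survives for all $n$ and all polynomials: for
a bump function $\phi$,
\begin{equation}\label{paley}
\sum_{j\ge0}\ \sup_{2^j\le|\xi|\le2^{j+1}}\big|\wh{c\phi}(\xi)\big|
\le C\prod_{i=0}^n\|f_i\|_{p_i}
\end{equation}
whenever $1<p_i<\infty$ and $\sum1/p_i=1$. No decay in $j$ is available,
because of modulation invariance. For $N$ terms of (\ref{paley}), Bessel's
inequality gives $N^{1/2}$. A direct appeal to Gowers norms also loses a power
of $N$, since already the $U^2$ norm of a sum of $N$ characters is $N^{1/4}$.

The inequality (\ref{paley}) is the simplest case of our estimates, which are
uniform in
\begin{itemize}
\item the \emph{number} $N$ of frequency scales;
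\item the \emph{coefficients} of the curve, with no curvature or
nondegeneracy hypothesis;
\item the \emph{frequencies} $\lambda_j$ and the \emph{degrees} $D_j$ of the
pieces of the kernel.
\end{itemize}
We know of no earlier bound, independent of $N$, for such kernels on the
simplex with $n\ge3$.

We do not prove that the multilinear or simplex Hilbert transform is bounded.
The dyadic pieces of $1/t$ live on nested intervals, while our argument needs
pieces that behave like independent random variables. It does apply once the
pieces of $1/t$ are periodized; see Corollary \ref{cor}.

The proof converts a weak exponential estimate into a sharp one. Bergelson's
PET induction \cite{Ber}, in the nilpotent form due to Leibman \cite{Lei},
shows that $c$ correlates poorly with functions of small box norm. This is a
version of the anti-uniformity used by Frantzikinakis \cite{Fra}. We test it
against the generalized inner product function of Babai, Nisan and Szegedy
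\cite{BNS}, and find that the $m$-th order differences of a certain noise
semigroup, applied to $c$, are $O((2-\varepsilon)^m)$. The argument of Beurling
\cite{Beu} and Kato \cite{Kat} then continues the semigroup analytically. This
last step, and its use to isolate the terms of first order, follow Pisier's
proof of the $K$-convexity theorem \cite{Pis}. The many Cauchy--Schwarz losses
therefore affect only the constant. Related ideas occur in complexity theory:
Sherstov \cite{She} applies exponential estimates of this kind to set
disjointness, and \cite{CHHL} bounds sums of Fourier coefficients of
polynomial phases over $\mathbb F_2$.

\section{Main Results}

Let $\Gamma$ be $\R$ or $\Z$. Let $H$ be a closed subgroup of the group of real
upper triangular $k\times k$ matrices with ones on the diagonal. Suppose that
$H$ acts on a $\sigma$-finite measure space $X$, jointly measurably and by
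measure preserving transformations. Let $g_1,\dots,g_n:\Gamma\to H$ be maps
whose entries are polynomials of degree at most $d$. Fix exponents
\begin{equation}\label{exps}
1<p_0,\dots,p_n<\infty,\qquad\sum_{i=0}^n\frac1{p_i}=1,\qquad
\frac1r=\sum_{i=1}^n\frac1{p_i}.
\end{equation}
The correlation function of $f_i\in L^{p_i}(X)$ is
\begin{equation}\label{corr}
c(t)=\int_Xf_0(x)\prod_{i=1}^nf_i(g_i(t)x)\,dx .
\end{equation}
For $\Gamma=\R$ and $K\in L^1(\R)$ we put
$$
T_K(f_1,\dots,f_n)(x)=\int_\R\prod_{i=1}^nf_i(g_i(t)x)\,K(t)\,dt .
$$
This includes (\ref{curve}) and (\ref{simplex}), because the matrices whose
off-diagonal entries vanish outside the first row form a copy of $\R^{k-1}$.
In this section the constants $C$ and $\rho$ depend only on
$n,d,k,p_0,\dots,p_n$.

Write $\T=\R/\Z$ and $e(u)=e^{2\pi iu}$. For an integer $D\ge1$, a \emph{block
of degree $D$} is a trigonometric polynomial on $\T$ of mean zero and degree at
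most $D$. A \emph{window} is a function $\phi\in C^2(\R)$ such that
$|\phi(t)|$, $|\phi'(t)|$ and $|\phi''(t)|$ are at most $(1+|t|)^{-2}$.

\begin{theorem}\label{thm1}
For $1\le j\le N$, let $\phi_j$ be a window and let $\kappa_j$ be a block of
degree $D_j$ with $\|\kappa_j\|_{L^1(\T)}\le1$. Suppose that $\lambda_1\ge1$ and
$\lambda_{j+1}\ge2D_j\lambda_j$, and let
$$
K(t)=\sum_{j=1}^N\kappa_j(\lambda_jt)\phi_j(t).
$$
Then
\begin{equation}\label{main}
\|T_K(f_1,\dots,f_n)\|_r\le C\prod_{i=1}^n\|f_i\|_{p_i}.
\end{equation}
\end{theorem}

To obtain (\ref{paley}), treat even and odd $j$ separately and let $\kappa_j(u)$
be a unimodular multiple of $e(\pm u)$. The next theorem covers kernels with
frequencies at all sums of the lacunary frequencies.

\begin{theorem}\label{thm2}
There is $\rho>0$ with the following property. Let $\phi$ be a window and let
$\kappa_j$ be complex blocks of degree $D_j$ with $\|\kappa_j\|_{L^1(\T)}\le\rho$.
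Suppose that $\lambda_1\ge1$ and $\lambda_{j+1}\ge10D_j\lambda_j$. Then
{\rm(\ref{main})} holds for
$$
K(t)=\phi(t)\prod_{j=1}^N\big(1+\kappa_j(\lambda_jt)\big).
$$
\end{theorem}

For $\kappa_j(u)=i\rho\cos2\pi u$, the $L^1$ norm of this kernel grows
exponentially with $N$.

Theorem \ref{thm1} applies to a Calder\'on--Zygmund kernel, such as $1/t$, after
each dyadic piece has been made periodic with period $2^m$ times its width.

\begin{corollary}\label{cor}
Let $\phi$ be a window and let $m\ge0$ be an integer. Suppose that
$\|\psi_j\|_{L^1(\R)}\le1$ and that $\wh\psi_j$ is supported where
$2^{j-1}\le|\xi|\le2^{j+1}$. Then, for every $N$, the kernel
$$
K(t)=\phi(t)\sum_{j=m}^N2^{m-j}\sum_{l\in\Z}\psi_j(t+l2^{m-j})
$$
satisfies {\rm(\ref{main})} with $C$ replaced by $C(1+m)$.
\end{corollary}

Indeed, $\kappa_j(u)=2^{m-j}\sum_l\psi_j(2^{m-j}(u+l))$ is a block of degree
$2^{m+1}$ and $L^1$ norm at most one. Take $\lambda_j=2^{j-m}$ and apply Theorem
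\ref{thm1} to each residue class of $j$ modulo $m+2$.

In discrete time the primes take the place of the lacunary frequencies. Let
$\Gamma=\Z$ and suppose that the means
$$
c(q,b)=\lim_{M\to\infty}\frac1M\sum_{m=1}^Mc(qm+b)
$$
exist for all $q\ge1$ and $b\in\Z$. By Walsh's theorem \cite{Wal}, they do when
$X$ is a probability space and each $g_i(t)$ is a product of elements of $H$
raised to integer polynomial powers. Let $\mathcal M(z)$ be the mean of $c$ over
the positive integers with no prime factor less than or equal to $z$.

\begin{theorem}\label{thm3}
Under these assumptions,
\begin{equation}\label{primes1}
\sum_{p\ \mathrm{prime}}\max_b|c(p,b)-c(1,0)|\le C\prod_{i=0}^n\|f_i\|_{p_i},
\end{equation}
and for all $z'\ge z\ge1$,
\begin{equation}\label{primes2}
|\mathcal M(z')-\mathcal M(z)|\le\frac Cz\prod_{i=0}^n\|f_i\|_{p_i}.
\end{equation}
\end{theorem}

The rate in (\ref{primes2}) is optimal. If $p$ is the least prime greater than
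$z$ and $c(t)=e(t/p)$, then $\mathcal M(z)=0$ and $\mathcal M(p)=-1/(p-1)$.

Two more examples concern the hypotheses of Theorem \ref{thm1}. Let $\phi$ be a
smooth window supported in $[-1,1]$ with $\phi(0)\ne0$.

First, the $\lambda_j$ cannot be merely separated. In (\ref{curve}) take
$(P_1,P_2)=(t,-t)$, $f_1=f_2=e(Nx^2/4)\Id_{[-2,2]}$ and
$f_0=e(-Nx^2/2)\Id_{[-1,1]}$. Then $c(t)=2e(Nt^2/2)$ on $[-1,1]$, and stationary
phase gives $\sum_{j=1}^N|\wh{c\phi}(j)|\gtrsim N^{1/2}$.

Second, the theorem fails at $r=1$. In (\ref{simplex}) take $P_i(t)=t$ and
$K(t)=\phi(t)\sum_{j=1}^Ne(2^jt)$. Let each $f_i$ be the indicator of the set
where $|x|\le10$ and $|x_1+\dots+x_n|\le\varepsilon$. On $|x|\le9$ the output is
$2\varepsilon K(x_1+\dots+x_n)+o(\varepsilon)$ as $\varepsilon\to0$, while
$\prod_{i=1}^n\|f_i\|_{p_i}\sim\varepsilon$. The operator norm is therefore
$\gtrsim\|K\|_1\sim N^{1/2}$.

Section \ref{sec3} establishes the only property of correlation functions that
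we use. Section \ref{sec4} contains the main estimate. The theorems are deduced
from it in Sections \ref{sec5} and \ref{sec6}.

\section{A Differencing Argument}\label{sec3}

Let $\Omega_1,\dots,\Omega_s$ be finite probability spaces and let $W$ be a
complex function on their product. Its box norm is given by
$$
\|W\|_\Box^{2^s}=\E_{\omega^0,\omega^1}\prod_{\epsilon\in\{0,1\}^s}
\mathcal C^{\epsilon_1+\dots+\epsilon_s}
W(\omega_1^{\epsilon_1},\dots,\omega_s^{\epsilon_s}),
$$
where $\mathcal C$ denotes complex conjugation. Repeated use of the
Cauchy--Schwarz inequality gives $|\E W|\le\|W\|_\Box$. For $s\ge2$ and
$b\in\Omega_s$, write $W_b=W(\cdot,b)$. By definition
$\E_{b,b'}\|W_b\overline{W_{b'}}\|_\Box^{2^{s-1}}=\|W\|_\Box^{2^s}$, and so
\begin{equation}\label{boxind}
\E_{b,b'}\|W_b\overline{W_{b'}}\|_\Box\le\|W\|_\Box^2 .
\end{equation}

\begin{definition}\label{adm}
Let $s\ge2$ and $0<\theta\le1$. A Borel function $c:\Gamma\to\mathbb C$ is
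$(s,\theta)$-admissible if
\begin{equation}\label{admineq}
\big|\E_\omega W(\omega)\,c\big(t_1(\omega_1)+\dots+t_s(\omega_s)\big)\big|
\le\|W\|_\Box^\theta
\end{equation}
for all finite probability spaces $\Omega_v$, all maps $t_v:\Omega_v\to\Gamma$,
and all $W$ with $|W|\le1$.
\end{definition}

Taking each $\Omega_v$ to be a point shows that $|c|\le1$. If $c$ is admissible,
then so is $c(qt+b)$ for $q\in\Z$ and $b\in\Gamma$. So is $c(t)e(\tau t)$,
because for $s\ge2$ the box norm is unchanged when $W$ is multiplied by a
unimodular function of one variable.

We shall show that correlation functions are admissible up to a constant factor.

\begin{lemma}\label{pet}
There is $s=s(n,d,k)\ge2$ with the following property. If $|f_i|\le1$ and
$\|f_i\|_1\le V$ for $0\le i\le n$, then the function {\rm(\ref{corr})} satisfies
\begin{equation}\label{petineq}
\big|\E_\omega W(\omega)\,c\big(t_1(\omega_1)+\dots+t_s(\omega_s)\big)\big|
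\le V\|W\|_\Box
\end{equation}
for all $\Omega_v$, $t_v$ and $W$.
\end{lemma}

\begin{proof}
Consider the maps $g:\Gamma\to H$ whose entries on the $l$-th superdiagonal are
polynomials of degree at most $dl$, for $1\le l<k$. They form a group under
pointwise multiplication. This group contains the constants and the $g_i$, and
it is closed under translation in $t$. A \emph{family} is a finite set $\cG$ of
such maps, all equal to the identity $I$ at $t=0$, which contains the constant
map $I$. A \emph{correlation of $\cG$} is a function
$$
t\longmapsto\int_X\prod_{g\in\cG}f_g(g(t)x)\,dx,\qquad|f_g|\le1,\quad\|f_g\|_1\le V .
$$
The function (\ref{corr}) is a correlation of a family with at most $n+1$
members. To see this, absorb $g_i(0)$ into $f_i$ and multiply together the
functions whose maps $g_i(0)^{-1}g_i$ coincide.

Let $g\ne I$ belong to a family, and let its first nonzero superdiagonal be the
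$l$-th. That superdiagonal is a vector valued polynomial of some degree $m\ge1$.
We call $(l,m)$ the \emph{type} of $g$, and we call the leading coefficient of
this polynomial the leading coefficient of $g$. A type $(l,m)$ is \emph{heavier}
than $(l',m')$ if $l<l'$, or if $l=l'$ and $m>m'$. There are finitely many types.
The \emph{weight} of $\cG$ is the vector which lists, from the heaviest type to
the lightest, the number of distinct leading coefficients of the members of that
type. Weights are ordered lexicographically, which is a well-ordering.

Put $S_ag(t)=g(a)^{-1}g(t+a)$. This map has the same type and leading coefficient
as $g$. If $\cG\ne\{I\}$, fix a member $g_*\ne I$ of the lightest type present,
and for $a,a'\in\Gamma$ define the family
$$
\cG_{a,a'}=\big\{(S_bg)(S_ag_*)^{-1}:\ g\in\cG\setminus\{I\},\ b\in\{a,a'\}\big\}.
$$
If $g$ has heavier type than $g_*$, then $(S_bg)(S_ag_*)^{-1}$ has the type and
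the leading coefficient of $g$. If the types are equal, the leading coefficients
are subtracted, and when they cancel the result is $I$ or has lighter type. Hence
$\cG_{a,a'}$ has smaller weight than $\cG$, and it has at most $2|\cG|$ members.

Give $\{I\}$ length $0$, and give any other family the length
$1+\sup_{a,a'}\operatorname{length}(\cG_{a,a'})$. Only finitely many weights occur
among families with at most $2|\cG|$ members. By induction on the weight, the
length is therefore bounded in terms of the weight, the cardinality, $d$ and $k$.
In particular, there is $s(n,d,k)\ge2$ which exceeds the length of every family
with at most $n+1$ members.

We prove by induction on $s\ge1$ that (\ref{petineq}) holds for every correlation
$c$ of a family of length less than $s$. If $\cG=\{I\}$, then $c$ is a constant of
modulus at most $V$, and we use $|\E W|\le\|W\|_\Box$. Otherwise $s\ge2$. Write
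$\omega=(\omega',b)$ with $b\in\Omega_s$, and $t'=\sum_{v<s}t_v(\omega_v)$. The
average in (\ref{petineq}) is
$$
J=\E_{\omega'}\int_Xf_I(x)\,\E_bW_b(\omega')\prod_{g\ne I}f_g\big(g(t'+t_s(b))x\big)\,dx .
$$
Since $\|f_I\|_2^2\le V$, the Cauchy--Schwarz inequality in $(\omega',x)$ gives
$$
|J|^2\le V\,\E_{b,b'}\E_{\omega'}W_b(\omega')\overline{W_{b'}(\omega')}\,c_{b,b'}(t'),
$$
where, with $a=t_s(b)$ and $a'=t_s(b')$,
$$
c_{b,b'}(t)=\int_X\prod_{g\ne I}f_g(g(t+a)x)\overline{f_g(g(t+a')x)}\,dx .
$$
Replace $x$ by $(S_ag_*(t))^{-1}x$, absorb $g(a)$ and $g(a')$ into the functions,
and merge functions with equal maps. This shows that $c_{b,b'}$ is a correlation
of $\cG_{a,a'}$. The induction hypothesis and (\ref{boxind}) yield
$|J|^2\le V^2\|W\|_\Box^2$.
\end{proof}

\begin{lemma}\label{lp}
Let $s$ be as in Lemma \ref{pet} and let $\theta=\frac12\min_i1/p_i$. There is a
constant $A=A(p_0,\dots,p_n)$ such that, whenever $\|f_i\|_{p_i}\le1$ for all $i$,
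the function $c/A$ is $(s,\theta)$-admissible.
\end{lemma}

\begin{proof}
Let $f_i^*$ be the decreasing rearrangement of $|f_i|$. For $l\in\Z$, let $f_{i,l}$
be the restriction of $f_i$ to the set where $f_i^*(2^{l+1})<|f_i|\le f_i^*(2^l)$.
This set has measure at most $2^{l+1}$, and $f_i=\sum_lf_{i,l}$ almost everywhere.
The numbers $a_{i,l}=2^{l/p_i}f_i^*(2^l)$ satisfy $\sum_la_{i,l}^{p_i}\le2$.

Let $|W|\le1$ and put $\varepsilon=\|W\|_\Box$. Fix $l_0,\dots,l_n$, with minimum
$l_-$ and maximum $l_-+\Delta$. We estimate the contribution of
$f_{0,l_0},\dots,f_{n,l_n}$ to the left side of (\ref{admineq}) in two ways: by
Lemma \ref{pet}, and trivially by the measure of the smallest support. It is at most
$$
2^{l_-+1}\min\{\varepsilon2^\Delta,1\}\;2^{-\sum_il_i/p_i}\prod_{i=0}^na_{i,l_i}.
$$
We have $\sum_il_i/p_i\ge l_-+2\theta\Delta$ and
$\min\{\varepsilon2^\Delta,1\}\le\varepsilon^\theta2^{\theta\Delta}$. So the
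contribution is at most $2\varepsilon^\theta2^{-\theta\Delta}\prod_ia_{i,l_i}$.
With the differences $l_i-l_0$ fixed, sum over $l_0$ by H\"older's inequality. The
remaining sum over the differences converges, and the total is at most
$A\varepsilon^\theta$.
\end{proof}

\section{An Analytic Semigroup}\label{sec4}

Throughout this section $c$ is $(s,\theta)$-admissible. Let
$G=G_1\times\dots\times G_N$, where each $G_j$ is $\T$ or a finite cyclic group,
with Haar probability measure. Let $\iota:\Gamma\to G$ be a continuous
homomorphism. Let $\eta$ be a probability density on $\Gamma$, and let $F$ be a
continuous probability density on $G$, such that
\begin{equation}\label{markov}
\int_\Gamma\eta(x)F(\iota x-u)\,dx=1\qquad\text{for every }u\in G .
\end{equation}
Integrals over $\Z$ are sums. We transfer $c$ to $G$ by setting
\begin{equation}\label{defh}
h(u)=\int_\Gamma c(t)\,\eta^{*s}(t)\,F^{*s}(\iota t-u)\,dt ,
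\end{equation}
where ${*s}$ denotes the $s$-fold convolution power.

\begin{proposition}\label{level}
There is $C_0=C_0(s,\theta)$ with the following property. If $w_j\in L^1(G_j)$ have
mean zero and $\|w_j\|_1\le1$, then for every $\ell\ge0$,
$$
\bigg|\int_Gh(u)\sum_{\substack{S\subset\{1,\dots,N\}\\|S|=\ell}}\
\prod_{j\in S}w_j(u_j)\,du\bigg|\le C_0^\ell .
$$
\end{proposition}

The proof occupies the rest of the section.

\subsection{Definitions}
By (\ref{markov}), $\eta(x)F(\iota x-u)$ is a probability density in $x$ for each
$u$. Let $Y(u,\tau)$, $0<\tau<1$, be its quantile function. It is jointly Borel,
and $Y(u,\tau)$ has this density when $\tau$ is uniform. Let $\tau_1,\dots,\tau_s$
be independent and uniform on $(0,1)$. Independently, let $(U_1,\dots,U_s)\in G^s$
be uniform subject to $U_1+\dots+U_s=u$. Since
$\E\prod_vF(\iota x_v-U_v)=F^{*s}(\iota(x_1+\dots+x_s)-u)$, we have
\begin{equation}\label{rep}
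h(u)=\E\,c\big(Y(U_1,\tau_1)+\dots+Y(U_s,\tau_s)\big).
\end{equation}
In particular $|h|\le1$. For a complex measure $\mu$ on $G$, with total variation
$\|\mu\|$, define the seminorm
$$
[\mu]=\sup_{u\in G}\bigg|\int_Gh(u+y)\,d\mu(y)\bigg| .
$$
It satisfies
\begin{equation}\label{semi}
[\mu]\le\|\mu\|,\qquad[\mu*\sigma]\le[\mu]\,\|\sigma\| .
\end{equation}
It need not be submultiplicative, so we shall estimate all convolution powers
directly. Let $\delta$ be the unit mass at the origin, and put
$$
\beta=(1-2^{1-s})^{\theta/2^s}<1 .
$$

\subsection{The estimate for high order differences}
The next lemma improves on the trivial bound $2^m$.

\begin{lemma}\label{xor}
If $\mu_1,\dots,\mu_m$ are Haar probability measures of closed subgroups of $G$, then
$$
\big[(\delta-\mu_1)*\dots*(\delta-\mu_m)\big]\le(1+\beta)^m .
$$
\end{lemma}

\begin{proof}
Define $\chi$ on $\{0,1\}^s$, with the uniform measure, by $\chi(0)=1$ and
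$\chi(\xi)=-1$ for $\xi\ne0$. Given $\xi^0,\xi^1\in\{0,1\}^s$, the number of
$\epsilon$ with $(\xi_1^{\epsilon_1},\dots,\xi_s^{\epsilon_s})=0$ is
$\prod_v\#\{b\in\{0,1\}:\xi_v^b=0\}$. This number is odd exactly when
$\xi_v^0\ne\xi_v^1$ for every $v$, an event of probability $2^{-s}$. Therefore
$\|\chi\|_\Box^{2^s}=1-2^{1-s}$, that is, $\|\chi\|_\Box^\theta=\beta$.

Let $y_{v,a}$, for $1\le v\le s$ and $1\le a\le m$, be independent random elements
of $G$, where $y_{v,a}$ has law $\mu_a$. For $\xi\in\{0,1\}^s$, the law of
$\sum_v\xi_vy_{v,a}$ is $\delta$ if $\xi=0$, and it is $\mu_a$ otherwise. Averaging
these laws against $\chi(\xi)$ gives, with $M=2^s$, the measure
$$
\gamma_a=\frac1M\,\delta-\frac{M-1}M\,\mu_a .
$$
For $E\subset\{1,\dots,m\}$, let $\gamma_E$ be the convolution of the $\gamma_a$
with $a\in E$. Take $\Omega_v=\{0,1\}^E$ and
$$
W(\omega)=\prod_{a\in E}\chi(\omega_{1,a},\dots,\omega_{s,a}),\qquad
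y_v(\omega_v)=\sum_{a\in E}\omega_{v,a}\,y_{v,a}.
$$
The box norm of $W$ factors over $a$, so $\|W\|_\Box^\theta=\beta^{|E|}$. By (\ref{rep}),
\begin{align*}
\int_Gh(u+y)\,d\gamma_E(y)
&=\E_y\E_\omega W(\omega)\,h\Big(u+\sum_{v=1}^sy_v(\omega_v)\Big)\\
&=\E_{y,U,\tau}\,\E_\omega W(\omega)\,
c\Big(\sum_{v=1}^sY\big(U_v+y_v(\omega_v),\tau_v\big)\Big).
\end{align*}
For fixed $y,U,\tau$, the $v$-th summand in the argument of $c$ depends only on
$\omega_v$. Thus (\ref{admineq}) applies, and $[\gamma_E]\le\beta^{|E|}$. Finally,
$$
\delta-\mu_a=\frac M{M-1}\,\gamma_a+\frac{M-2}{M-1}\,\delta .
$$
Expanding the convolution product, we bound its seminorm by
$$
\Big(\frac{M\beta+M-2}{M-1}\Big)^m=\Big(2-\frac{M(1-\beta)}{M-1}\Big)^m\le(1+\beta)^m.\qedhere
$$
\end{proof}

\subsection{Analytic continuation}
Let $\nu_j$ be the Haar probability measure of $G_j$ and let $\delta_j$ be the unit
mass at its origin. For $0\le\ell\le N$, set
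$$
\pi_\ell=\sum_{|S|=\ell}\ \bigotimes_{j\in S}(\delta_j-\nu_j)\otimes\bigotimes_{j\notin S}\nu_j .
$$
Under convolution these measures are mutually annihilating idempotents with sum
$\delta$. For a function $\varphi$ on $\{0,\dots,N\}$ we write
$\varphi(L)=\sum_\ell\varphi(\ell)\pi_\ell$, so that products of functions correspond
to convolutions of measures. All series and integrals below take values in the
finite dimensional span of the $\pi_\ell$.

\begin{lemma}\label{proj}
There is $C_1=C_1(\beta)$ such that $[\pi_\ell]\le C_1^\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
For $t\ge0$ we have
$$
e^{-tL}=\bigotimes_{j=1}^N\big(e^{-t}\delta_j+(1-e^{-t})\nu_j\big).
$$
This is a convex combination of Haar probability measures of closed subgroups.
Hence $\|e^{-tL}\|=1$, and Lemma \ref{xor} gives $[(1-e^{-tL})^m]\le(1+\beta)^m$ for
all $m\ge0$. For each integer $a\ge1$, the power series of $(2-x)^{-a}$ at the origin
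has nonnegative coefficients. Substituting $x=1-e^{-tL}$, we get
\begin{equation}\label{inv}
\big[(1+e^{-tL})^{-a}\big]\le(1-\beta)^{-a}.
\end{equation}
Let $y$ be real and nonzero, and take $t=\pi/|y|$. Then $e^{-ity}=-1$, so
$$
(L+iy)^{-1}=(1+e^{-tL})^{-1}*\int_0^te^{-ivy}e^{-vL}\,dv .
$$
The integral has total variation at most $\pi/|y|$. By (\ref{semi}) and (\ref{inv}),
\begin{equation}\label{res}
\big[(L+iy)^{-a}\big]\le(B/|y|)^a,\qquad B=\frac\pi{1-\beta}.
\end{equation}

Consider the contour $\zeta(y)=1-|y|/(2B)+iy$, $y\in\R$. We claim that
\begin{equation}\label{rescontour}
\big[(L+\zeta(y))^{-1}\big]\le2 .
\end{equation}
If $|y|\le B$, then $\operatorname{Re}\zeta\ge1/2$, and the claim follows from
$(L+\zeta)^{-1}=\int_0^\infty e^{-v\zeta}e^{-vL}\,dv$. If $|y|\ge B$, then
$|\operatorname{Re}\zeta|\le|y|/(2B)$. In this case we expand
$$
(L+\zeta)^{-1}=\sum_{a\ge0}(-\operatorname{Re}\zeta)^a(L+iy)^{-a-1},
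$$
and (\ref{res}) gives the bound $2B/|y|\le2$.

Put $b=2B(\pi+1)$, and let $z=b+i\tau$ with $|\tau|\le\pi$. To the left of the contour,
$\operatorname{Re}(z\zeta)\le2\pi B+2B\operatorname{Re}\zeta$. So we may close the contour
to the left, around the poles $0,-1,\dots,-N$, and obtain
$$
e^{-zL}=\frac1{2\pi i}\int_\R e^{z\zeta(y)}(L+\zeta(y))^{-1}\zeta'(y)\,dy .
$$
On the contour, $\operatorname{Re}(z\zeta(y))\le b-|y|$ and $|\zeta'(y)|\le2$. With
(\ref{rescontour}) this gives $[e^{-zL}]\le2e^b$. Since
$$
\pi_\ell=\frac1{2\pi}\int_{-\pi}^\pi e^{\ell(b+i\tau)}e^{-(b+i\tau)L}\,d\tau ,
$$
we conclude that $[\pi_\ell]\le2e^{b(\ell+1)}$. As $[\pi_0]\le1$, we can take $C_1=2e^{2b}$.
\end{proof}

\subsection{Proof of Proposition \ref{level}}
For complex measures $\sigma_j$ on $G_j$, put
$$
\Pi_\ell(\sigma)=\sum_{|S|=\ell}\ \bigotimes_{j\in S}\big(\sigma_j-\sigma_j(G_j)\nu_j\big)
\otimes\bigotimes_{j\notin S}\nu_j .
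$$
If the $\sigma_j$ are probability measures, then
$\Pi_\ell(\sigma)=\pi_\ell*(\sigma_1\otimes\dots\otimes\sigma_N)$. In that case
$[\Pi_\ell(\sigma)]\le C_1^\ell$ by (\ref{semi}) and Lemma \ref{proj}. Adding a multiple of
$\nu_j$ to $\sigma_j$ does not change $\Pi_\ell(\sigma)$. So the same bound holds for
positive measures of mass at most one.

Write $w_j\nu_j=\sum_{a=0}^3i^a\sigma_j^a$, with positive measures $\sigma_j^a$ of mass at
most one, and set
$$
Q(x_0,\dots,x_3)=\int_Gh\;d\Pi_\ell\Big(\sum_{a=0}^3x_a\sigma^a\Big).
$$
This is a homogeneous polynomial of degree $\ell$, and $|Q|\le(4C_1)^\ell$ on $[0,1]^4$.
By Bernstein's growth inequality, a polynomial of one variable and degree at most $\ell$
which is bounded by one on $[0,1]$ is bounded by $7^\ell$ on the closed unit disc.
Applying this in each variable gives
$$
|Q(1,i,-1,-i)|\le(4\cdot7^4C_1)^\ell .
$$
Since $Q(1,i,-1,-i)$ is the integral in the proposition, the proof is complete.\qed

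\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

We have $\int_Xf_0\,T_K(f_1,\dots,f_n)=\int_\R cK$. By duality and Lemma \ref{lp}, it is
enough to show that $|\int cK|\le C$ for every $(s,\theta)$-admissible function $c$ on
$\R$. In this section constants depend only on $s$ and $\theta$.

Fix a Schwartz probability density $\eta$ with $\wh\eta$ supported in $(-1,1)$. It is real
analytic, so its zeros are isolated. Hence the smooth function $\eta^{*s}$ is positive
everywhere.

\begin{lemma}\label{line}
Let $\kappa_j$ be blocks of degree $D_j$ with $\|\kappa_j\|_1\le1$. Suppose that
$\lambda_1\ge1$ and $\lambda_{j+1}\ge10D_j\lambda_j$. Then, for every admissible $c$ and
every $\ell\ge0$,
$$
\bigg|\int_\R c(t)\,\eta^{*s}(t)\sum_{|S|=\ell}\prod_{j\in S}\kappa_j(\lambda_jt)\,dt\bigg|
\le(2^sC_0)^\ell .
$$
\end{lemma}

\begin{proof}
Let $\mathcal F_D$ be the Fej\'er kernel, with Fourier coefficients $(1-|l|/D)_+$. We apply
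Proposition \ref{level} with
$$
G=\T^N,\qquad\iota t=(\lambda_1t,\dots,\lambda_Nt),\qquad F(u)=\prod_{j=1}^N\mathcal F_{4D_j}(u_j).
$$
To check (\ref{markov}), let $l_j$ be integers with $|l_j|<4D_j$, not all zero, and let $J$
be the last index with $l_J\ne0$. Then
$$
\sum_{j<J}|l_j|\lambda_j\le\frac25\sum_{j<J}\lambda_{j+1}\le\frac49\lambda_J .
$$
If $J\ge2$, then $\lambda_J\ge10$, and if $J=1$ this sum is empty. In both cases
$|\sum_jl_j\lambda_j|\ge1$, so $\wh\eta$ vanishes at this frequency. Thus only the constant
term of $F$ contributes to the integral in (\ref{markov}), which therefore equals one.

For a block $w$ of degree $D$, comparison of Fourier coefficients gives
$$
w-\mathcal F_{4D}*w=\tfrac14(w-\mathcal F_D*w).
$$
The right side has $L^1$ norm at most $\frac12\|w\|_1$. So convolution with $\mathcal F_{4D}$
is invertible on the blocks of degree $D$, and its inverse has $L^1$ operator norm at most
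$2$. Hence $\kappa_j=\mathcal F_{4D_j}^{*s}*w_j$ for a block $w_j$ with $\|w_j\|_1\le2^s$. By
(\ref{defh}),
$$
\int_Gh(u)\prod_{j\in S}w_j(u_j)\,du=\int_\R c(t)\,\eta^{*s}(t)\prod_{j\in S}\kappa_j(\lambda_jt)\,dt .
$$
The lemma follows from Proposition \ref{level}, applied to the functions $2^{-s}w_j$.
\end{proof}

We now pass from $\eta^{*s}$ to a general window $\phi$. Choose $\varrho\in C_c^\infty(\R)$
with $\sum_{l\in\Z}\varrho(t-l)=1$. The function $\phi(t+l)\varrho(t)/\eta^{*s}(t)$ is supported
in a fixed compact set and has $C^2$ norm $O((1+|l|)^{-2})$. Its Fourier transform
$b^\phi_l$ therefore satisfies
\begin{equation}\label{coef}
|b^\phi_l(\tau)|\le C(1+|l|)^{-2}(1+|\tau|)^{-2}.
\end{equation}
The functions $c_{l,\tau}(t)=c(t+l)e(\tau t)$ are admissible. For every bounded measurable
$R$, Fourier inversion gives
\begin{equation}\label{window}
\int_\R cR\phi=\sum_{l\in\Z}\int_\R b_l^\phi(\tau)\int_\R c_{l,\tau}(t)\,\eta^{*s}(t)\,R(t+l)\,dt\,d\tau .
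\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
After splitting the indices $j$ into residue classes modulo $4$, we may assume that
$\lambda_{j+1}\ge10D_j\lambda_j$. Apply (\ref{window}) to each term of $K$ and sum over $j$.
This gives
$$
\int_\R cK=\sum_{l\in\Z}\int_\R\int_\R c_{l,\tau}(t)\,\eta^{*s}(t)
\sum_{j=1}^Nb_l^{\phi_j}(\tau)\,\kappa_j(\lambda_jt+\lambda_jl)\,dt\,d\tau .
$$
For fixed $l$ and $\tau$, the function $u\mapsto b_l^{\phi_j}(\tau)\kappa_j(u+\lambda_jl)$ is a
block of degree $D_j$ whose $L^1$ norm is at most the right side of (\ref{coef}). By Lemma
\ref{line} with $\ell=1$, the integral in $t$ is $O((1+|l|)^{-2}(1+|\tau|)^{-2})$. Integrating
in $\tau$ and summing in $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\rho=(2^{s+1}C_0)^{-1}$ and $R(t)=\prod_j(1+\kappa_j(\lambda_jt))$. Expand the product
$R(t+l)$ and group the terms by their number $\ell$ of factors $\kappa_j$. By Lemma \ref{line},
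the integral in $t$ in (\ref{window}) has modulus at most $\sum_{\ell\ge0}2^{-\ell}=2$. The
theorem follows from (\ref{coef}).
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

By Lemma \ref{lp}, it is enough to treat an admissible function $c$ on $\Z$ for which the means
$c(q,b)$ exist.

Let $q$ be a product of distinct primes. We apply Proposition \ref{level} with
$G=\prod_{p\mid q}\Z/p\Z=\Z/q\Z$, with $\iota$ the reduction modulo $q$, with $F=q\Id_{\{0\}}$,
and with $\eta$ uniform on $\{0,\dots,qM-1\}$. Condition (\ref{markov}) holds, and $h(u)$ is the
average of $c(x_1+\dots+x_s)$ over the tuples with $0\le x_v<qM$ whose sum is congruent to $u$.
For fixed $x_2,\dots,x_s$, this is an average over $M$ consecutive terms of the progression
$u+q\Z$, all lying in $[0,sqM]$. Hence $h(u)\to c(q,u)$ as $M\to\infty$. We conclude that
\begin{equation}\label{arith}
\bigg|\frac1q\sum_{u\bmod q}c(q,u)\sum_{|S|=\ell}\prod_{p\in S}w_p(u)\bigg|\le C_0^\ell .
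\end{equation}
Here $S$ runs over sets of prime divisors of $q$, and each $w_p$ is a function of period $p$ with
mean zero such that the mean of $|w_p|$ is at most one.

To prove (\ref{primes1}), take $\ell=1$ and
$$
w_p(u)=\tfrac12\epsilon_p\big(p\,\Id_{\{u\equiv b_p\bmod p\}}-1\big),
$$
where $b_p$ attains the maximum in (\ref{primes1}) and $|\epsilon_p|=1$. The left side of
(\ref{arith}) becomes $\frac12|\sum_{p\mid q}\epsilon_p(c(p,b_p)-c(1,0))|$. Choose the $\epsilon_p$ so
that all the terms are nonnegative, and let the prime divisors of $q$ exhaust the primes.

To prove (\ref{primes2}), we may assume that $z\ge4C_0$, since $|c|\le1$. Let $q_0=\prod_{p\le z}p$
and $q=\prod_{z<p\le z'}p$. For $b$ coprime to $q_0$, the function $c_b(t)=c(q_0t+b)$ is admissible.
For $p\mid q$, put
$$
w_p(u)=\frac p{p-1}\,\Id_{\{p\,\nmid\,q_0u+b\}}-1 .
$$
This function has mean zero, and the mean of $|w_p|$ is $2/p\le2/z$. Averaging over the reduced
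residues $b$ modulo $q_0$, we have
$$
\mathcal M(z')-\mathcal M(z)=\E_b\,\frac1q\sum_{u\bmod q}c_b(q,u)\Big(\prod_{p\mid q}\big(1+w_p(u)\big)-1\Big).
$$
By (\ref{arith}), the modulus of the right side is at most $\sum_{\ell\ge1}(2C_0/z)^\ell\le4C_0/z$.\qed

\end{document}
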